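\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{times,amsmath,amsthm,amssymb}

\newcommand{\Out}{\mathsf{Out}}
\newcommand{\ut}{\mathsf{u}}
\newcommand{\reg}{\mathsf{reg}}
\newcommand{\ba}{\mathsf{ba}}
\newcommand{\alt}{\mathsf{alt}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\pL}{\mathsf{L}}
\newcommand{\pR}{\mathsf{R}}
\newcommand{\pX}{\mathsf{X}}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{The Complexity of Iterated Regret Minimization in Game Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Filiot, Le Gall and Raskin showed that the iterated regret of a two-player
quantitative reachability game can be computed in pseudo-exponential time when
all weights are strictly positive. They left open the case of arbitrary graphs,
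the lower bounds, and the need for memory. We answer these three questions.

The iterated regret of every arena with non-negative integer weights can be
computed in pseudo-polynomial space. The threshold problem is PSPACE-complete
for unary weights and EXPSPACE-complete for binary weights. Hardness holds
already for strictly positive weights, a common target and threshold zero.
Without iteration, regret is minimized by a memoryless strategy, which can be
found with a near-linear number of arithmetic operations. The second round of
the iteration is already EXPTIME-complete, and surviving all rounds may require
memory.
\end{abstract}

\section{Introduction}

When two components of a system pursue their own objectives, a solution concept
is needed to say how they should behave. Halpern and Pass \cite{HP} proposed
\emph{iterated regret minimization}. The regret of a strategy is the largest
amount that a player may pay in excess of a best response. Both players discard
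the strategies whose regret is not minimal, and the process is repeated in the
game that remains. Filiot, Le Gall and Raskin \cite{FLR} carried this concept
over to weighted graphs, where each player pays the weight accumulated up to the
first visit to a target set, and pays $\infty$ if there is no such visit.

The following game shows what iteration can do. At $s_0$, Player 2 moves to $a$,
to $v$, or to a trap $\bot$. The only successor of $a$ is $v$. At $v$, Player 1
either pays $1$ and moves to $t$, or moves to $g$, where Player 2 chooses between
$t$ and $\bot$. All other weights are $0$. The target of Player 1 is $\{t\}$ and
that of Player 2 is $\{a,t\}$. In the first round Player 1 has infinite regret
and discards nothing. Player 2 has regret $0$, and from then on she enters the
trap only after visiting $a$. In the second round Player 1 has regret $1$, and he
must move to $t$ after $s_0av$. In the third round his regret is $0$, and he must
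move to $g$ after $s_0v$. So none of his surviving strategies is memoryless.

In general, each round imposes a new deadline on the cost of a play, and this
deadline depends on the alternatives that the player has declined. Our upper
bound keeps one counter per deadline. Our lower bound uses exponentially many
rounds, whose deadlines store and evaluate a computation of exponential length.

\paragraph{Contributions}
The table gives our results for arenas with positions $S$, edges $T$ and weights
in $\mathbb N$, which is the full class defined in \cite{FLR}. Completeness
refers to deciding whether the regret is at most a given integer.
\begin{center}\small
\begin{tabular}{|l|l|c|c|}
\hline
 & bound of \cite{FLR} & unary weights & binary weights\\
\hline
regret & pseudo-polynomial time &
\multicolumn{2}{c|}{$O(|T|\log|S|)$ operations, memoryless}\\
\hline
regret of rank 2 & as for the iterated regret & PTIME & EXPTIME-complete\\
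\hline
iterated regret & pseudo-exponential time, & PSPACE-complete & EXPSPACE-complete\\
 & strictly positive weights only & & \\
\hline
\end{tabular}
\end{center}
The first row is Theorem~\ref{thm:one}. The other upper bounds are
Theorem~\ref{thm:upper}, and the lower bounds are Theorems~\ref{thm:two}
and~\ref{thm:main}. In particular, the iterated regret has no pseudo-polynomial
time algorithm unless $\mathrm{PTIME}=\mathrm{PSPACE}$.

\paragraph{Related works}
The closest work is \cite{FLR}. We take from it the notion of best alternative
and the reduction of regret on trees to a min-max game. The later work on graphs
that we know of concerns a single round. Hunter, P\'erez and Raskin treat other
payoff functions \cite{HPR1,HPR2}, and the pseudo-polynomial construction of
\cite{FLR} is used in robotics \cite{MAL,ML}. For discounted sums, regret is
minimized by playing first optimistically and then pessimistically
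\cite{HPR2,CPB}. Section~\ref{sec:one} adapts that idea to shortest paths.

Iterated \emph{admissibility} for $\omega$-regular objectives was studied by
Berwanger \cite{Ber} and by Brenguier, Raskin and Sassolas \cite{BRS}. We borrow
three techniques from that line of work: splicing surviving strategies,
describing their outcomes by automata, and exploring a layered product in small
space. What is specific to regret is to bound the deadlines in the presence of
cycles of weight zero, and to make the iteration simulate a machine.

\medskip
\noindent\emph{The proof of Lemma~\ref{lem:marking}, a routine encoding of Turing
machines, is given in the Appendix.}

\section{Weighted Games and Iterated Regret}\label{sec:def}

\paragraph{Weighted games}
An \emph{arena} is a tuple $G=(S=S_1\uplus S_2,s_0,T,\mu_1,\mu_2,C_1,C_2)$, where
$(S,T)$ is a finite directed graph. Player $i$ moves at the positions of $S_i$,
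has weights $\mu_i:T\to\mathbb N$, and has target $C_i\subseteq S$. The opponent
of Player $i$ is Player $-i$. We say ``he'' for Player 1 and ``she'' for Player 2.
Let $M\ge2$ be an upper bound on the weights. We assume that every position has a
successor, since adding a self-loop to a dead end changes no cost.

A \emph{history} is a finite path from $s_0$ and a \emph{play} is an infinite
one. We write $\mu_i(h)$ for the total weight of a history $h$. The \emph{cost}
$\ut_i(\pi)$ of a play is $\mu_i(h)$ for its shortest prefix $h$ ending in $C_i$,
and $\infty$ if there is none. A \emph{strategy} $\lambda_i$ chooses a successor
after each history ending in $S_i$. The set of plays consistent with $\lambda_i$
is $\Out(\lambda_i)$. The \emph{outcome} of $(\lambda_i,\lambda_{-i})$ is the play
consistent with both, and $\ut_i(\lambda_i,\lambda_{-i})$ is its cost.

\paragraph{Regret}
Let $P_i^0$ be the set of all strategies of Player $i$, and put $\reg_i^0=\infty$.
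For $j\ge0$ and $\lambda_i\in P_i^j$, define
\[
\reg_i^{j+1}(\lambda_i)=\sup_{\lambda_{-i}\in P_{-i}^j}
\Big(\ut_i(\lambda_i,\lambda_{-i})-\min_{\lambda_i'\in P_i^j}
\ut_i(\lambda_i',\lambda_{-i})\Big),
\]
with $\infty-\infty=\infty$ as in \cite{FLR}. The \emph{regret of rank $j+1$} is
$\reg_i^{j+1}=\min_{\lambda_i\in P_i^j}\reg_i^{j+1}(\lambda_i)$, and $P_i^{j+1}$ is
the non-empty set of strategies of $P_i^j$ that attain it.

\begin{proposition}\label{prop:mono}
We have $\reg_i^{j+1}\le\reg_i^j$. If equality holds, then $P_i^{j+1}=P_i^j$.
\end{proposition}

\begin{proof}
Shrinking the ranges of the supremum and of the minimum cannot increase the regret
of a strategy. So $\reg_i^{j+1}(\lambda_i)\le\reg_i^j$ for every
$\lambda_i\in P_i^j$. Both claims follow.
\end{proof}

The iteration is therefore stationary from the first rank at which neither regret
decreases. Its limits are the \emph{iterated regret} $\reg_i^\star$ and the set
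$P_i^\star$.

\paragraph{From strategies to plays}
Let $O^j$ be the set of outcomes of $P_1^j\times P_2^j$. A history is
\emph{$j$-live} if it is a prefix of a play of $O^j$. A play $\pi'\ne\pi$ is an
\emph{$i$-alternative} to $\pi$ if their longest common prefix ends in $S_i$. For
$\pi\in O^j$, let $\ba_i^j(\pi)$ be the least cost $\ut_i(\pi')$ of an
$i$-alternative $\pi'\in O^j$, with $\min\emptyset=\infty$. Put
\[
\rho_i^j(\pi)=\ut_i(\pi)-\min\big(\ut_i(\pi),\ba_i^j(\pi)\big).
\]
Finally, let $W_i^0$ be the set of all plays, and let
\[
W_i^{j+1}(r)=W_i^j\setminus\{\pi\in O^j\mid\rho_i^j(\pi)>r\},
\qquad W_i^{j+1}=W_i^{j+1}(\reg_i^{j+1}).
\]

\begin{lemma}\label{lem:plays}
For all $j\ge0$ and $i=1,2$:
\begin{enumerate}
\item[(a)] $P_i^j=\{\lambda_i\mid\Out(\lambda_i)\subseteq W_i^j\}$.
\item[(b)] If $\lambda_i\in P_i^j$, then
$\reg_i^{j+1}(\lambda_i)=\sup\{\rho_i^j(\pi)\mid\pi\in\Out(\lambda_i)\cap O^j\}$.
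Every $j$-live history consistent with $\lambda_i$ extends to a play of
$\Out(\lambda_i)\cap O^j$.
\item[(c)] A history is $j$-live iff, from each of its prefixes, Player 1 can force
$W_1^j$ and Player 2 can force $W_2^j$. A play is in $O^j$ iff it is in
$W_1^j\cap W_2^j$ and all its prefixes are $j$-live.
\item[(d)] Suppose that $j=0$ or that $O^j$ is finite. Then $\reg_i^{j+1}$ is the
min-max value of $\rho_i^j$ for Player $i$ in the tree of $j$-live histories. The set
$O^{j+1}$ consists of the plays consistent with an optimal strategy of each player
in this tree.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (a) is trivial for $j=0$, and items (a) and (b) for $j$ give (a) for $j+1$. So
it suffices to derive (b), (c) and (d) from (a).

(b) Let $\pi$ be the outcome of $\lambda_i$ and $\lambda_{-i}\in P^j_{-i}$. Against
$\lambda_{-i}$, any strategy of $P_i^j$ produces $\pi$ or an $i$-alternative in $O^j$.
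This gives the inequality $\le$. Conversely, let $\pi\in\Out(\lambda_i)\cap O^j$, and
take $\lambda_{-i}\in P_{-i}^j$ consistent with $\pi$. If $\pi$ has no $i$-alternative
in $O^j$, then $\lambda_{-i}$ witnesses the regret $\rho_i^j(\pi)$. Otherwise let
$\pi'$ be a best one, the outcome of $\lambda_i'\in P_i^j$ and
$\lambda_{-i}'\in P_{-i}^j$. Let $g$ be the shortest prefix of $\pi'$ that is not a
prefix of $\pi$. Let $\lambda_{-i}''$ play as $\lambda_{-i}'$ from $g$ on, and as
$\lambda_{-i}$ elsewhere. Each of its plays is a play of $\lambda_{-i}$ or of
$\lambda_{-i}'$, so $\lambda_{-i}''\in P_{-i}^j$ by (a). It produces $\pi$ against
$\lambda_i$ and $\pi'$ against $\lambda_i'$, which gives the inequality $\ge$. For the
last assertion, play $\lambda_i$ against a strategy of $P_{-i}^j$ consistent with the
history.

(c) The conditions are necessary by (a). Conversely, let Player $i$ follow the given
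history or play, and switch to a strategy forcing $W_i^j$ when the opponent leaves it
or when the history ends. By (a) this strategy is in $P_i^j$. Take the outcome of the
two strategies so obtained.

(d) The branches of the tree are exactly the plays of $O^j$. By (b), a strategy of
$P_i^j$ restricts to a strategy in the tree. By (a) and (c), a strategy in the tree
extends to one in $P_i^j$, by forcing $W_i^j$ once the opponent leaves the tree. Now
apply the formula in (b).
\end{proof}

\section{Regret Minimization without Memory}\label{sec:one}

In this section we compute $\reg_1^1$. The case of Player 2 is symmetric. Let $c(s)$
be the $\mu_1$-distance from $s$ to $C_1$. For $s\in S_1$, let $\eta(s)$ be a
successor $s'$ minimizing $\mu_1(s,s')+c(s')$. Let $a(s)$ be the least cost that
Player 1 can guarantee from $s$.

The values $a(s)$, and a memoryless strategy $\gamma$ that guarantees all of them, are
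computed with $O(|T|\log|S|)$ operations by the extension of Dijkstra's algorithm in
\cite{Kha}. It settles a position of Player 1 through his best settled successor, and
a position of Player 2 only after all its successors. If $a(s_0)=\infty$, every
strategy has infinite regret. So we assume $a(s_0)<\infty$.

\begin{definition}
For $r\in\mathbb N$, let $Z_r=\{s\mid a(s)<\infty,\ a(s)-c(s)\le r\}$. The memoryless
strategy $\sigma_r$ plays $\gamma$ in $Z_r$ and $\eta$ outside $Z_r$.
\end{definition}

\begin{lemma}\label{lem:switch}
If $\reg_1^1\le r$, then $\reg_1^1(\sigma_r)\le r$.
\end{lemma}

\begin{proof}
Note that $C_1\subseteq Z_r$. If $s\in Z_r\setminus C_1$ and the edge $(s,s')$ is
consistent with $\gamma$, then $a(s)\ge\mu_1(s,s')+a(s')$ and
$c(s)\le\mu_1(s,s')+c(s')$, so $s'\in Z_r$. Hence, once in $Z_r$, the strategy
$\sigma_r$ follows $\gamma$ up to the target.

Let $\lambda$ have regret at most $r$. Let $h$ be a history consistent with $\lambda$
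that avoids $Z_r$ and ends in $s\in S_1$. Some play of $\lambda$ extending $h$ costs at
least $\mu_1(h)+a(s)$. If $\lambda(h)\ne\eta(s)$, this play has an alternative of cost
$\mu_1(h)+c(s)$, which contradicts $s\notin Z_r$. So $\lambda$ and $\sigma_r$ agree
until $Z_r$ is reached. It is always reached, since $\lambda$ has finite regret.

Let $\pi$ be a play of $\sigma_r$, and let $h$ be its shortest prefix ending in some
$z\in Z_r$. Then $\ut_1(\pi)\le\mu_1(h)+a(z)$. An alternative that extends $h$ costs at
least $\mu_1(h)+c(z)\ge\ut_1(\pi)-r$. Any other alternative is also an alternative to a
play of $\lambda$ that extends $h$ and costs at least $\mu_1(h)+a(z)$. So it too costs
at least $\ut_1(\pi)-r$. We conclude by Lemma~\ref{lem:plays}(b).
\end{proof}

\begin{theorem}\label{thm:one}
In every arena, some memoryless strategy minimizes the regret of rank $1$. The regret
and such a strategy can be computed with $O(|T|\log|S|)$ arithmetic operations.
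\end{theorem}

\begin{proof}
The regret of a memoryless strategy $\sigma$ is computable in linear time. Consider the
graph reachable under $\sigma$, stopped at $C_1$. If it has a cycle, the regret is
infinite. Otherwise let $d(s)$ be the largest weight of a path from $s$ to $C_1$ in it.
The regret is the maximum of $0$ and of the numbers $d(s)-\mu_1(s,s')-c(s')$, for
reachable $s\in S_1\setminus C_1$ and successors $s'\ne\sigma(s)$.

Let $0=g_1<\dots<g_m$ be the finite values of $a-c$, and let $g_{m+1}=\infty$. We have
$\sigma_r=\sigma_{g_k}$ whenever $g_k\le r<g_{k+1}$. Lemma~\ref{lem:switch}, with
$r=\max(g_k,\reg_1^1)$, shows that $\reg_1^1<g_{k+1}$ iff
$\reg_1^1(\sigma_{g_k})<g_{k+1}$. Binary search finds the least such $k$. For this $k$
we have $g_k\le\reg_1^1$, so $\sigma_{g_k}$ is optimal.
\end{proof}

\section{Iterated Regret Minimization (IRM) in Arbitrary Arenas}\label{sec:upper}

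In this section we describe the sets $W_i^j$ and $O^j$ by automata that change state
only polynomially often along a play. Acceptance depends on the limit state. This
expresses that a cycle of weight zero may be taken any finite number of times but not
forever, which was the obstacle identified in \cite{FLR}.

\begin{definition}
A \emph{monitor} is a deterministic finite automaton $m$ that reads histories. Its state
$m(h)$ is the \emph{label} of $h$. It has \emph{height} $\ell$ if the label changes at
most $\ell$ times along any play. It \emph{determines} a set of plays if membership
depends only on the limit label. It is \emph{adequate for rank $j$} if it determines
$W_1^j$, $W_2^j$ and $O^j$, and if $m(h)$ tells whether $h$ is $j$-live and which
targets $h$ has visited.
\end{definition}

The product $G\times m$ is the graph on the pairs $(\last(h),m(h))$, where $h$ ranges
over histories. Its simple paths have at most $|S|(\ell+1)$ vertices. We construct by
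induction a monitor $m_j$ of height $\ell_j$ that is adequate for rank $j$, and we put
$L_j=|S|(\ell_j+1)$. The monitor $m_0$ records the visited targets, and $\ell_0=2$.

\subsection{Bounding Regrets and Alternatives}

Suppose that $m_j$ is given. Let $hs$ be a history such that $h$ ends in $S_i$ and avoids
$C_i$. Define
\[
\alt_i^j(hs)=\min\{\ut_i(\pi')-\mu_i(h)\mid \pi'\in O^j
\text{ extends $h$ but not $hs$}\}.
\]
For all other histories put $\alt_i^j(hs)=\infty$. Since $m_j$ determines $O^j$, this
value depends only on $\last(h)$, $m_j(h)$ and $s$. For $\pi\in O^j$ and $r\in\mathbb N$,
we have $\rho_i^j(\pi)\le r$ iff
\begin{equation}\label{eq:deadline}
\ut_i(\pi)<\infty\quad\text{and}\quad
\ut_i(\pi)-\mu_i(h)\le r+\alt_i^j(hs)\ \text{ for every prefix $hs$ of $\pi$.}
\end{equation}

\begin{lemma}\label{lem:bound}
Every finite value of $\alt_i^j$ is at most $ML_j$. If $\reg_i^{j+1}$ is finite, it is at
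most $ML_j$.
\end{lemma}

\begin{proof}
Take a play that attains $\alt_i^j(hs)$ and view it in $G\times m_j$. Remove the cycles
between its deviation from $hs$ and its first visit to $C_i$. The limit label is
unchanged, so the new play is in $O^j$. It reaches $C_i$ within $L_j$ edges after $h$.
This proves the first claim.

Call a history \emph{exposed} if $\alt_i^j$ is finite on one of its prefixes. Call it
\emph{critical} if it is exposed, $j$-live and avoids $C_i$. Let $\Omega$ be the set of
plays $\pi$ such that
\begin{enumerate}
\item[(i)] $\pi\in W_i^j$, and $\pi$ visits $C_i$ if $\pi\in O^j$;
\item[(ii)] only finitely many critical prefixes of $\pi$ are followed by an edge of
positive $\mu_i$-weight.
\end{enumerate}
Let $\lambda_i\in P_i^j$ have finite regret $r$ at rank $j+1$. Its plays satisfy (i).
Suppose that one of them violates (ii). It has a prefix $hs$ with finite $\alt_i^j(hs)$,
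and a longer $j$-live prefix $g$ with $\mu_i(g)-\mu_i(h)>r+\alt_i^j(hs)$ that avoids
$C_i$. By Lemma~\ref{lem:plays}(b), $g$ extends to a play of $\Out(\lambda_i)\cap O^j$.
That play violates \eqref{eq:deadline}, a contradiction. So $\lambda_i$ forces $\Omega$.

Add to $G\times m_j$ one bit that records exposure. Since labels stabilize, $\Omega$ is a
co-B\"uchi condition on the edges of this finite graph. Such games are positionally
determined \cite{GTW}, so some strategy $\lambda_i'$ that is memoryless in this graph
forces $\Omega$. By (i), $\lambda_i'\in P_i^j$.

Let $\pi\in\Out(\lambda_i')\cap O^j$. It visits $C_i$. If it has no exposed prefix, then
$\rho_i^j(\pi)=0$. Otherwise let $hs$ be its shortest exposed prefix. Between $hs$ and the
first visit to $C_i$, every cycle of $\pi$ in the product has $\mu_i$-weight zero, since
otherwise the opponent could repeat it and violate (ii). Hence
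$\ut_i(\pi)-\mu_i(h)\le ML_j$, and \eqref{eq:deadline} holds with $r=ML_j$.
\end{proof}

Using these bounds afresh at every rank would make the heights grow exponentially.
Instead we freeze them as soon as a regret becomes finite. When passing from rank $j$ to
rank $j+1$, we set the \emph{cap} $K_i=2ML_j$ if $\reg_i^j=\infty$, and we keep the
previous value of $K_i$ otherwise. By Lemma~\ref{lem:bound} and
Proposition~\ref{prop:mono}, $\reg_i^{j+1}$ is infinite or at most $K_i/2$.

\begin{lemma}\label{lem:cap}
Let $\pi\in O^j$ and $r\le K_i/2$. Condition \eqref{eq:deadline} is unchanged if each
finite bound $r+\alt_i^j(hs)$ is replaced by $\min(K_i,r+\alt_i^j(hs))$.
\end{lemma}

\begin{proof}
If $\reg_i^j=\infty$, these bounds are at most $K_i$ by Lemma~\ref{lem:bound}. Otherwise
let $k\le j$ be the first rank with $\reg_i^k<\infty$, so that $K_i=2ML_{k-1}$. Since
$O^j\subseteq O^{k-1}$, finiteness of $\alt_i^j(hs)$ implies finiteness of
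$\alt_i^{k-1}(hs)$. Also $\pi\in O^{k-1}\cap W_i^k$, so
\[
\ut_i(\pi)-\mu_i(h)\le\reg_i^k+\alt_i^{k-1}(hs)\le K_i .
\]
Thus the added constraints hold automatically.
\end{proof}

\subsection{The Monitor of the Next Rank}

For $r\le K_i/2$, we add to $m_j$ a counter $b_{i,r}$ with values in
$\{-1,\dots,K_i\}\cup\{\infty\}$ and initial value $\infty$. On a move from $h$ to $hs$, it
is left unchanged if $h$ has visited $C_i$. Otherwise it is updated in two steps:
\begin{enumerate}
\item if $\alt_i^j(hs)<\infty$, then $b_{i,r}:=\min(b_{i,r},K_i,r+\alt_i^j(hs))$;
\item $b_{i,r}:=\max(-1,\,b_{i,r}-\mu_i(\last(h),s))$.
\end{enumerate}
The counter never increases, so it changes at most $K_i+2$ times. By Lemma~\ref{lem:cap},
a play $\pi\in O^j$ satisfies $\rho_i^j(\pi)\le r$ iff it visits $C_i$ and the limit of
$b_{i,r}$ is not $-1$. So the extended monitor determines $W_i^{j+1}(r)$. By
Lemma~\ref{lem:plays}(a,b), $\reg_i^{j+1}$ is the least $r\le K_i/2$ such that Player $i$
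can force $W_i^{j+1}(r)$ from $s_0$. It is $\infty$ if there is no such $r$.

Let $m_{j+1}'$ be $m_j$ together with the counter $b_{i,r}$ for $r=\reg_i^{j+1}$, for each
player for whom this regret is finite. It determines $W_1^{j+1}$ and $W_2^{j+1}$. Let
$m_{j+1}$ be $m_{j+1}'$ with one more bit. This bit is switched off for good at the first
vertex of $G\times m_{j+1}'$ from which some Player $i$ cannot force $W_i^{j+1}$. By
Lemma~\ref{lem:plays}(c), $m_{j+1}$ is adequate for rank $j+1$. We may take
\begin{equation}\label{eq:height}
\ell_{j+1}=\ell_j+1+\sum_{i:\ \reg_i^{j+1}<\infty}(K_i+2).
\end{equation}

\begin{lemma}\label{lem:size}
Let $n=M|S|$. The iteration is stationary after $O(n^3)$ ranks. Up to that point, the
monitors $m_j$ have height $O(n^6)$, and their labels have $O((j+1)\log n)$ bits.
\end{lemma}

\begin{proof}
If both regrets of rank $1$ are infinite, the iteration is stationary at once. Otherwise
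we may assume $\reg_1^1<\infty$, so that $K_1=6n$ throughout. While the regret of Player 2
stays infinite, every non-stationary rank decreases the regret of Player 1. So within
$O(n)$ ranks, either the iteration is stationary or the regret of Player 2 becomes finite.
Before this happens the height is $O(n^2)$ by \eqref{eq:height}. Hence $K_2=O(n^3)$. From
then on both regrets are $O(n^3)$ and their sum decreases at each non-stationary rank. The
claims follow from \eqref{eq:height}, since each rank adds one bit and at most two
counters.
\end{proof}

\begin{theorem}\label{thm:upper}
In every arena, the iterated regrets can be computed in space polynomial in $M|S|$, and
each $P_i^\star$ contains a finite-memory strategy. The regrets of rank $j\ge1$ can be
computed in time $(M|S|)^{O(j)}$.
\end{theorem}

\begin{proof}
We compute the regrets rank by rank and store them with the caps. The construction needs
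two kinds of queries about a vertex of a product $G\times m$.
\begin{enumerate}
\item[(Q1)] Can Player $i$ force a given set determined by $m$?
\item[(Q2)] For $m=m_j$, what is the least remaining $\mu_i$-cost of a continuation in
$O^j$?
\end{enumerate}
The \emph{layer} of a vertex consists of the vertices reachable from it without a change
of label. It has at most $|S|$ vertices, and at most $|T|$ edges leave it. To answer a
query, we build the layer and recursively answer the same query at the ends of the leaving
edges. For (Q1), it remains to solve a safety or reachability game on the layer, according
to whether its label is accepting. For (Q2), if $C_i$ has not been visited, it remains to
solve a shortest path problem. If $C_i$ has been visited, the answer is $0$ when some
leaving edge has answer $0$, or when the layer has a cycle and an accepting label. It is
$\infty$ otherwise.

The depth of this recursion is bounded by the height of $m$. Building a layer requires
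transitions of $m$. A transition of a new counter is computed from queries (Q2) on $m_j$,
and a transition of the new bit of $m_{j+1}$ from queries (Q1) on $m_{j+1}'$. So transitions
only call queries on earlier monitors in the sequence $m_0,m_1',m_1,\dots$. By
Lemma~\ref{lem:size}, there are polynomially many monitors and each has polynomial height.
The same holds for the trial extensions by a counter $b_{i,r}$. The call stack therefore has
polynomial depth, and each frame has polynomial size.

The set $W_i^j$ is a co-B\"uchi condition on $G\times m_j$, so some strategy with memory
$m_j$ forces it. This gives a finite-memory strategy in $P_i^\star$. Finally, the products
up to rank $j$ have $(M|S|)^{O(j)}$ vertices. Building them explicitly and solving each
layer once gives the time bound.
\end{proof}

The space bound extends to any fixed number of players. In Lemma~\ref{lem:plays}, read
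$\lambda_{-i}$ as a profile and splice the strategy of each opponent separately. In
Lemma~\ref{lem:size}, the caps are frozen one after the other, and each is polynomial in
$M|S|$ and the earlier caps.

\section{Lower Bounds for IRM}\label{sec:lower}

All arenas of this section have a common target $C_1=C_2=\{\top\}$ and a trap $\bot$. The only
edges leaving $\top$ and $\bot$ are self-loops of weight $(1,1)$. Weights and costs are
written as pairs, with Player 1 first, and unspecified weights are $(0,0)$. An
\emph{exit} $(a,b)$ is an edge to $\top$ of weight $(a,b)$. We allow parallel edges, which
can be removed by subdividing them. Zero weights can be removed as follows.

\begin{lemma}\label{lem:positive}
Suppose that every cycle of such an arena has positive weight for both players. Then one can
compute in polynomial time strictly positive weights, at most $(M+1)|S|$, for which all
regrets of all ranks are multiplied by $|S|$.
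\end{lemma}

\begin{proof}
The edges of $\mu_i$-weight zero form an acyclic graph. Let $p_i:S\to\{0,\dots,|S|-1\}$
increase along them, and use the weights $|S|\mu_i(s,s')+p_i(s')-p_i(s)$. Every finite cost
$u$ becomes $|S|u+p_i(\top)-p_i(s_0)$.
\end{proof}

\subsection{The Second Rank}

A \emph{countdown game} has transitions $(q,d,q')$ with integer durations $d\ge1$, an initial
state $q_0$ and a value $z\ge1$. At each step the first player chooses a duration available
at the current state, and the second player chooses a transition with that duration. The
first player wins if the sum of the durations becomes exactly $z$. With numbers in binary,
deciding the winner is EXPTIME-complete \cite[Theorem 4.5]{JLS}. By adding self-loops of
duration $z+1$, we may assume that every state has a transition.

\begin{theorem}\label{thm:two}
Deciding whether $\reg_1^2$ is at most a given integer is EXPTIME-complete for binary
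weights, even if they are strictly positive.
\end{theorem}

\begin{proof}
Membership follows from Theorem~\ref{thm:upper}. For hardness, Player 1 has two parallel
edges from $s_0$ to $s_1$. At $s_1$, Player 2 has an edge to $\bot$ and two parallel edges to
$s_2$. At $s_2$, Player 1 has an exit $(z+1,z-1)$ and an edge to $s_3$. At $s_3$, Player 2 has
an exit $(0,0)$ and an edge to $q_0$. At a state $q$, Player 1 moves to some $(q,d)$ with
weight $(d,0)$. There Player 2 has an exit $(0,0)$, and an edge of weight $(0,d)$ to $q'$ for
each transition $(q,d,q')$.

Because of the trap, $\reg_1^1=\infty$. Because of the parallel edges and the exit at $s_3$,
we have $\rho_2^0=\ut_2$. The min-max value of $\ut_2$ is $z-1$, and from $s_3$ on Player 2 can
always exit for free. So $O^1$ is the finite set of plays that cost her at most $z-1$. It
still contains the plays of cost $(0,0)$, so $\rho_1^1=\ut_1$. In $O^1$, Player 2 may continue
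from $(q,d)$ iff the durations chosen so far sum to less than $z$. Player 1 pays the sum of
the durations. Hence he can guarantee a cost of at most $z$ iff he wins the countdown game. We
conclude by Lemmas~\ref{lem:plays}(d) and~\ref{lem:positive}.
\end{proof}

\subsection{Marking Games and Offers}

We reduce alternating Turing machines to a simple game, and then evaluate this game by a
process of deletions on a tree.

\begin{definition}
A \emph{marking game} consists of a directed graph $(V,E)$, a vertex $v_0$ without incoming
edges, disjoint sets of \emph{marks} and \emph{probes} in $V\setminus\{v_0\}$, and integers
$N,\delta\ge1$. Each probe is a sink, and is the only successor of each of its predecessors. A
\emph{walk} is a path $v_0\dots v_n$, possibly with repetitions, with $n\le N$. It is
\emph{blocked} if $v_n$ is a probe, $n\ge\delta$ and $v_{n-\delta}$ is a mark. Starting from
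$v_0$, Eve and then Adam alternately extend the walk by one edge, to a walk that is not
blocked. The player who cannot move loses.
\end{definition}

Call a walk \emph{good} if it is not blocked and none of its children (its extensions by one
edge) is good. Then Eve wins iff the walk $v_0$ has a good child.

\begin{lemma}\label{lem:marking}
Deciding whether Eve wins a marking game is PSPACE-hard if $N$ and $\delta$ are in unary, and
EXPSPACE-hard if they are in binary.
\end{lemma}

Fix a marking game and give length $1$ to the edges of $E$. For each mark $v$, add two vertices
$v',v''$ and edges $v\to v'\to v''$ of length $0$, and let the edges of $E$ that left $v$ leave
$v'$ instead. Call the resulting graph $Q$.

An \emph{offer} is a path of $Q$ from $v_0$ of total length at most $N$. The offer $v_0$ is the
\emph{root}. An offer is a \emph{token} if it ends in $V$, an \emph{eraser} if it ends in some
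$v'$, and a \emph{fuse} if it ends in some $v''$. We identify tokens with walks, and use the
words parent and child in that sense. The \emph{level} of a token is its length. The level of an
eraser or fuse is its length plus $\delta$. Put $w_n=4(2N+\delta-n)+2$. An offer $x$ of level
$n$ carries two numbers:
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & token ending in a probe & other token & eraser & fuse\\
\hline
$A(x)$ & $w_n-1$ & $w_n$ & $w_n$ & $w_n-2$\\
$B(x)$ & $w_n-1$ & $w_n$ & $w_n+1$ & $w_n-1$\\
\hline
\end{tabular}
\end{center}
Thus each vertex $q$ of $Q$ has integers $\alpha_q,\beta_q\ge4N$ such that every offer $x$ of
length $n$ ending in $q$ satisfies
\begin{equation}\label{eq:affine}
A(x)=\alpha_q+4(N-n),\qquad B(x)=\beta_q+4(N-n).
\end{equation}

\begin{definition}
Two distinct offers are \emph{comparable} if one is a prefix of the other. An offer $y$, other
than the root, \emph{attacks} a comparable offer $x$ at time $t$ if $A(y)+B(x)\le t$. Initially
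all offers are present. At each time $t=1,2,\dots$, all offers attacked by a present offer are
removed simultaneously.
\end{definition}

\begin{lemma}\label{lem:offers}
If Eve wins, the root is removed by time $2w_0$. Otherwise it is never removed.
\end{lemma}

\begin{proof}
We show the following for $n=N+\delta,\dots,1$. After time $2w_n-4$, the present offers are
exactly those of level less than $n$, the erasers and fuses of level $n$, and the tokens of
level $n$ that have no good child. This holds for $n=N+\delta$, since no token has that level
and no attack occurs before time $2w_n-3$.

Assume the claim for $n$, and put $w=w_n$. Offers of level less than $n$ have $A\ge w+2$ and
$B\ge w+3$. So an attack involving one of them occurs at time $2w+1$ at the earliest, and an
attack involving two of them at time $2w+5$ at the earliest.

Within level $n$, the only comparable pairs are an eraser with its fuse, and an eraser with a
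token that extends it. A token extends such an eraser iff its vertex $v_{n-\delta}$ exists and is
a mark. By the table, nothing happens before time $2w-1$. At that time each eraser and its fuse
remove each other, the erasers remove exactly the blocked tokens, and nothing else happens. The
offers left at level $n$ are the good tokens.

If $n=1$, the only other offer left is the root, which never attacks. It is removed, by time
$w_1+w_0$, iff it has a good child. This gives the lemma.

Let $n\ge2$. Let $x$ be a good token of level $n$, and let $w'=A(x)=B(x)\in\{w-1,w\}$. The present
offers comparable with $x$ are prefixes of $x$. Its parent has $(A,B)=(w+4,w+4)$. An eraser of
level $n-1$ has $(A,B)=(w+4,w+5)$. All the others have $A,B\ge w+8$. All children of the same
parent have the same $w'$, because a probe is an only child. Hence $x$ and its parent remove each
other at time $w+w'+4$, and $x$ removes nothing else. This time is at most $2w+4=2w_{n-1}-4$, which
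proves the claim for $n-1$.
\end{proof}

\subsection{Simulating Offers by IRM}

Let $D=2^p-1$ be the least number of this form with $D\ge2w_0$, and let $H=3D$. Then $8N\le D$, and
$2\le A(x),B(x)\le D$ for every offer $x$.

A \emph{splitter} of Player $i$ is a chain of $p$ positions of Player $i$ that ends in $\top$. For
$k=0,\dots,p-1$, its $k$-th link consists of two parallel edges of weights $(2^k,0)$ and $(0,2^k)$.
Its paths have the weights $(y,D-y)$ for $0\le y\le D$.

The arena is given by the table below. The upper part is a clock, which makes both regrets decrease
by one every two ranks. In the lower part Player 2 builds an offer, and at each of its vertices
Player 1 either \emph{accepts} it or \emph{passes}. The position $q^{\rm pass}$ exists for every
vertex $q$ of $Q$, and the last four rows exist for $q\ne v_0$.
\begin{center}\small
\begin{tabular}{|l|c|l|}
\hline
position & owner & outgoing edges\\
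\hline
$s_0$ & 1 & to $\pL$; to $\pR$\\
$\pR$ & 2 & exit $(D,0)$; to $\pR'$ with weight $(D,D)$; to a splitter of Player 2 with weight $(0,H-D)$\\
$\pR'$ & 2 & self-loop $(1,1)$; exit $(0,0)$\\
$\pL$ & 2 & to $\bot$; exit $(H,H)$; two parallel edges to $\pX$; to $v_0$ with weight $(0,H-N)$\\
$\pX$ & 1 & exit $(0,H)$; exit $(0,D)$; to a splitter of Player 1 with weight $(H-D,1)$\\
\hline
$v_0$ & 1 & to $v_0^{\rm pass}$; accept by the \emph{high} exit $(H+1-w_0,N)$\\
$q\ne v_0$ & 1 & to $q^{\rm pass}$; accept by moving to $q^{\rm acc}$\\
$q^{\rm pass}$ & 2 & \emph{neutral} exit $(D,0)$; to $\hat q$ with weight $(4e,e)$ for each edge $q\to\hat q$ of length $e$\\
$q^{\rm acc}$ & 2 & \emph{high} exit $(H+1-\beta_q-4N,0)$; to $q^{\rm loop}$\\
$q^{\rm loop}$ & 2 & self-loop $(8,1)$; to $q^{\rm bet}$\\
$q^{\rm bet}$ & 1 & \emph{neutral} exit $(D,0)$; to $q^{\rm end}$\\
$q^{\rm end}$ & 2 & \emph{low} exit $(\alpha_q-4N,0)$; \emph{penalty} exit $(2H,1)$\\
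\hline
\end{tabular}
\end{center}

We name plays after their exit. Consider the plays through $v_0$ that cost Player 2 at most $H$. An
offer $x$ of length $n$ is reached with accumulated weight $(4n,H-N+n)$. By \eqref{eq:affine}, the
costs for Player 1 are as follows.
\begin{itemize}
\item The high play of $x$ costs $H+1-B(x)$, which lies in $[D,H-1]$.
\item Neutral plays cost between $D$ and $D+8N\le2D$.
\item If $x$ is not the root, exactly one low play of $x$ costs Player 2 exactly $H$. It takes the
self-loop $N-n$ times and costs Player 1 exactly $4n+8(N-n)+\alpha_q-4N=A(x)$. The other low plays of
$x$ cost him less.
\end{itemize}
Put $t_j=\min(D,\lfloor j/2\rfloor)$, so that $t_{j+2}=\min(D,t_j+1)$.

\begin{lemma}\label{lem:sim}
Let $j\ge1$, and suppose that the root is present after time $t_{j-1}$. Then $\reg_2^j=H-t_{j+1}$, and
$\reg_1^j=H-t_j$ if $j\ge2$. Moreover $O^j$ consists of the following finitely many plays.
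\begin{enumerate}
\item[(R)] Through $\pR$: the exit $(D,0)$; the plays through $\pR'$ of cost $(y,y)$ with
$D\le y\le H-t_{j+1}$; and the splitter plays of cost $(y,H-y)$ with $t_{j+1}\le y\le D$.
\item[(L)] Through $\pL$ but not $v_0$: the exit $(H,H)$ and, through each edge to $\pX$, the exits
$(0,H)$ and $(0,D)$ and the splitter plays of cost $(H-y,y+1)$ with $t_j\le y\le D$.
\item[(V)] Through $v_0$: if $j=1$, the plays that cost Player 2 at most $H$. If $j\ge2$, those among
them that accept no offer removed by time $t_j$, and that enter a position $q^{\rm end}$ only with
accumulated $\mu_2$-weight exactly $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
We compute $O^{j+1}$ from $O^j$ by Lemma~\ref{lem:plays}(d), for $j\ge0$, assuming that the root is
present after time $t_j$. Recall that $O^0$ is the set of all plays.

\emph{Player 2.} Plays through $\pL$ and plays through $\pR$ are not $2$-alternatives to each other.
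Through $\pR$ she makes all the moves and can pay $0$, so there $\rho_2^j=\ut_2$. Through $\pL$ her
least cost is $\min(D,t_j+1)=t_{j+2}$, since plays through $v_0$ cost her at least $H-N\ge D$. This
least cost is attained through both edges to $\pX$. Hence $\rho_2^j=\ut_2-t_{j+2}$ on all plays
through $\pL$.

Whatever she does at $\pL$, Player 1 can make her pay at least $H$. At $\pX$ he takes the exit
$(0,H)$, and at $v_0$ he accepts the root. She can guarantee $H$. So $\reg_2^{j+1}=H-t_{j+2}$. Her
optimal strategies are those that pay at most $H$ through $\pL$ and at most $H-t_{j+2}$ through $\pR$.
From $v_0^{\rm pass}$ on, she can always finish at no further cost. So she deletes exactly the plays
that exceed these two bounds.

\emph{Player 1, for $j=0$.} Player 2 can avoid the target from both $\pL$ and $\pR$. So
$\reg_1^1=\infty$ and he deletes nothing. This proves the lemma for rank $1$.

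\emph{Player 1 in the clock, for $j\ge1$.} Put $t=t_{j+1}$, and note that $H-t\ge2D$. By (R), his costs
through $\pR$ have minimum $t$ and maximum $H-t$. A play through $\pX$ costs him $0$, so moving to
$\pR$ has regret exactly $H-t$. Moving to $\pL$ has regret at least $H-t$, because of the exit $(H,H)$.
He attains this value by exiting at $\pX$ and always passing. Hence $\reg_1^{j+1}=H-t$, and both moves
at $s_0$ survive. A splitter play through $\pX$ has an alternative of cost $0$, so it survives iff
$y\ge t$. The two exits of $\pX$ survive. This gives (R) and (L) for rank $j+1$.

\emph{Player 1 after $v_0$, for $j=1$.} The threshold is $H-1$. Penalty plays have
$\rho_1^1\ge2H-D>H$, and all other plays through $v_0$ cost him at most $H-1$. The penalty is available
at $q^{\rm end}$ iff the accumulated $\mu_2$-weight is less than $H$. He deletes exactly the moves to
$q^{\rm end}$ in that situation, since he can take the neutral exit instead. No offer is removed at
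time $t_2=1$, so this gives (V) for rank $2$.

\emph{Player 1 after $v_0$, for $j\ge2$.} Neutral and low plays cost at most $2D$, so they meet the
threshold $H-t$. The high play of a present offer $x$ fails it iff it has a $1$-alternative of cost at
most $t-B(x)$. Such a cost is less than $t\le D$. This excludes the plays through $\pR$, the neutral
plays and the high plays. The plays in (L) are not $1$-alternatives to it, since they branch off at
$\pL$.

There remains one low play for each present offer $y$ other than the root, of cost $A(y)$. If $y=x$, it
branches off at a position $q^{\rm acc}$. If $y\neq x$ is not comparable with $x$, it branches off at a
position $q^{\rm pass}$. Both belong to Player 2. If $y$ is comparable with $x$, it branches off where
Player 1 accepts or passes the shorter of the two offers. So the high play of $x$ fails the threshold
iff a present offer attacks $x$ at time $t$.

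After an acceptance the high play can be forced, while always passing meets the threshold. So Player 1
deletes exactly the acceptances of the attacked offers. If $t=t_j+1$, this is the next step of the
deletion process. If $t=t_j$, no present offer is attacked by a present offer, and nothing changes. This
gives (V) for rank $j+1$.
\end{proof}

\begin{lemma}\label{lem:output}
If Eve wins, then $\reg_1^\star=\reg_2^\star=0$. Otherwise $\reg_1^\star=\reg_2^\star=2D$.
\end{lemma}

\begin{proof}
If Eve loses, the root is never removed. Then Lemma~\ref{lem:sim} applies to every rank, and both regrets
converge to $H-D=2D$.

If Eve wins, the root is removed by time $D$. Let $j$ be least such that it is removed by time $t_j$.
Lemma~\ref{lem:sim} still describes $O^j$, and $\rho_2^j=\ut_2-t_{j+2}$ through $\pL$ as before. But now
Player 1 must pass at $v_0$. So Player 2 can guarantee $H-N$ by moving to $v_0$ and exiting at
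$v_0^{\rm pass}$. Every other behaviour lets Player 1 make her pay more, since all edges of $Q$ leaving
$v_0$ have length $1$. Hence $O^{j+1}$ has at most one play through $\pL$.

In $O^{j+1}$, Player 1 has no choice except possibly at $s_0$. So $\reg_2^{j+2}=0$, and the only play
through $\pR$ that can remain in $O^{j+2}$ is the exit $(D,0)$. In $O^{j+2}$, Player 2 has no choice and
all costs are finite. So $\reg_1^{j+3}=0$.
\end{proof}

\begin{theorem}\label{thm:main}
Deciding whether $\reg_1^\star$ is at most a given integer is PSPACE-complete for unary weights and
EXPSPACE-complete for binary weights. Both lower bounds hold for threshold $0$, strictly positive weights
and a single target position common to both players.
\end{theorem}

\begin{proof}
Membership follows from Theorem~\ref{thm:upper}. The arena above has size $O(|V|+|E|+\log(N+\delta))$ and
weights $O(N+\delta)$, and it is computable in polynomial time. Each of its cycles has positive weight for
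both players. Hardness follows from Lemmas~\ref{lem:marking}, \ref{lem:output} and~\ref{lem:positive}.
\end{proof}

\section{Conclusion}

We have determined the complexity of iterated regret minimization on all two-player arenas with
non-negative weights. Cycles of weight zero do not make the problem harder. The number of ranks is
pseudo-polynomial, and Lemma~\ref{lem:sim} shows that it can be exponential when the weights are in
binary. Memoryless strategies suffice for the regret, but not for the iterated regret.

Two extensions of the model are not covered here. With negative weights, our counters are no longer
monotone. When the number of players is part of the input, the degree of our polynomial bounds grows with
it.

\section{Appendix}

\subsection{Missing Proof of Section \ref{sec:lower}}

\paragraph{Lemma \ref{lem:marking}}

\begin{proof}
Alternating polynomial time equals PSPACE, and alternating exponential time equals EXPSPACE \cite{CKS}. Fix
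a one-tape alternating machine whose initial state is not halting, and in which each non-halting
configuration has two successors, numbered $0$ and $1$. Suppose that on input $x$ all computations halt
within $\theta$ steps and use only the first $\theta>|x|$ tape squares. We build, in time polynomial in
$|x|+\log\theta$, a marking game with $N,\delta=O(\theta^2)$ that Eve wins iff $x$ is accepted.

\emph{Rows.} Let $\{1,\dots,\kappa\}$, with $\kappa\ge2$, encode a separator $\#=1$, the tape symbols, and
the pairs of a state and a tape symbol. A \emph{cell} is a pair of letters. A \emph{row} with bit $b$ is a
word $(\#,\#)(c_1,c_1')\dots(c_m,c_m')$, of any length, in which $c$ is a configuration and $c'$ is its
$b$-th successor. The bit is announced with the opening cell.

A finite automaton with $O(|x|+1)$ states checks that a word is a sequence of rows followed by a closing cell
$(\#,\#)$. It also checks that the first $c$ is the initial configuration padded with blanks, and that the
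last $c'$ is accepting. It remembers whether it is in the first row. It also remembers the machine state of
the latest $c'$, which is the initial state at the start.

\emph{The graph.} Replace each transition of the automaton, reading a cell $(a,a')$, by a \emph{block}. This
is a path of $2\kappa$ vertices whose vertex number $2a'$ is a mark. Join the last vertex of a block to the
first vertices of the blocks that may follow it. Join $v_0$ to the initial blocks, and join the closing
blocks to a new sink. Number the blocks of a walk from $0$. Then vertex $k$ of block $p$ is reached at step
$2\kappa p+k$. Eve makes the odd steps, so she chooses the blocks, and she wins by moving to the sink.

If the machine state is existential, Eve chooses the bit of a row together with its opening block. If it is
universal, the opening block has two copies of its last vertex, one for each bit, so that Adam chooses.

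In each block outside the first row, attach to vertex $2a-1$ a path of three new vertices ending in a probe.
Adam \emph{challenges} the cell by entering this path. Put $\delta=2\kappa(\theta+1)+2$ and
$N=2\kappa(\theta+1)^2$.

\emph{Correctness.} The probe of block $p$ would be reached by Adam at step $2\kappa p+2a+2$. This walk is
blocked iff $p\ge\theta+1$ and cell $p-\theta-1$ has second component $a$. Call cell $p$ \emph{consistent} in
that case. Since $N$ is even, reaching the length bound makes Eve lose. So Adam wins by challenging an
inconsistent cell. He loses by challenging a consistent one, provided that the length bound is not reached.

If $x$ is accepted, Eve writes the true rows, with $m=\theta$, following an accepting strategy of the machine.
All cells outside the first row are consistent. She uses at most $\theta(\theta+1)+1$ blocks, so the game ends
before step $N$, and she wins.

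If $x$ is rejected, Adam challenges the first inconsistent cell outside the first row. Otherwise he chooses
the bits by a rejecting strategy. Suppose that all cells outside the first row are consistent. The second
separator must then be cell $\theta+1$, since cell $0$ is the only separator before it. By induction, the
separators are exactly the cells whose number is a multiple of $\theta+1$. So every complete row has
$m=\theta$, and each row after the first starts from the configuration produced by the previous one. The rows
form a true computation, which does not accept. Eve never reaches the sink, and she loses.
\end{proof}

\end{document}
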